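\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{W^{1,p}_{0}(D)}
\newcommand{\capp}{\operatorname{cap}_{p}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{{\bf A short proof of random homogenization for the $p$-Laplacian
with obstacles on small balls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give an elementary proof of L.~Tang's homogenization
theorem for the $p$-Laplacian, $1<p\le n$, with an obstacle on a lattice of balls
whose capacities are stationary ergodic. The upper bound for the energy comes
from taking the maximum of two functions, and the lower bound from H\"older's
inequality along rays. The proof also shows that the coefficient in the limit
problem is the mean rescaled capacity.

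\section{Introduction}

Fix a bounded open set $D\subset\R^n$, an exponent $1<p\le n$, a function
$f\in L^\infty(D)$ and a probability space $(\Omega,P)$. Given a random set of
holes $T_\eps=T_\eps(\omega)$, let $u^\eps$ minimize
$$\F(v)=\int_D\Big(\frac1p|\nabla v|^p-fv\Big)dx$$
over
$$K_\eps=\{v\in\W:\ v\ge0\ \text{a.e. in}\ T_\eps\}.$$
Here and below, functions in $\W$ are extended by zero, and
$v_\pm=\max\{\pm v,0\}$. We want to find the limit of $u^\eps$ as $\eps\to0$.

Limits of obstacle problems were studied in an abstract framework by De Giorgi,
Dal Maso and Longo \cite{DDL}. Cioranescu and Murat \cite{CiM} treated periodic
holes for $p=2$ by means of correctors. For stationary ergodic holes, Caffarelli
and Mellet \cite{CM} settled the case $p=2$, and Tang \cite{T} the case
$1<p\le n$ with round holes. Tang constructs a corrector using auxiliary obstacle
problems, the subadditive ergodic theorem, comparison principles and Harnack's
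inequality. A more elementary route is the $\Gamma$-convergence method of Ansini
and Braides \cite{AB}, extended to $p=n$ by Sigalotti \cite{Si} and to random
fractional obstacles by Focardi \cite{F}, who identified the limit coefficient as
an expectation. This method rests on a joining lemma: by De Giorgi's slicing
argument, a sequence of bounded energy is modified so that it becomes constant on
a suitable layer around each hole. The recent papers \cite{SZZ,DFZ} also use a
joining lemma. For linear equations, see further \cite{GHV,Sa} and the short
argument of G\'erard-Varet \cite{GV}.

We work under the assumptions of \cite{T}. Let $\sigma$ be the area of the unit
sphere $S^{n-1}$, let $R=\infty$ if $p<n$ and $R=1$ if $p=n$, and put
$$G(a)=\int_a^R(\sigma t^{n-1})^{-\frac1{p-1}}\,dt,\qquad 0<a<R.$$
The $p$-capacity of a ball (relative to $B_1$ when $p=n$) is
$$\capp(B_a)=G(a)^{1-p}=
\begin{cases}
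\sigma\big(\frac{n-p}{p-1}\big)^{p-1}a^{n-p}&\text{if } p<n,\\[2pt]
\sigma\big(\log\frac1a\big)^{1-n}&\text{if } p=n.
\end{cases}$$
This formula may be read as a definition, since no other property of capacity is
used. The holes are given by
$$T_\eps=\bigcup_{k\in\Z^n}B_{a_k}(\eps k),\qquad
\capp(B_{a_k})=\gamma_k\eps^n,$$
where the $k$-th hole is empty if $\gamma_k=0$. The random variables $\gamma_k$
satisfy $0\le\gamma_k\le\Lambda$ for a constant $\Lambda$, and they are stationary
ergodic. That is, $\gamma_k(\omega)=\gamma_0(\tau_k\omega)$ for a
measure-preserving action $(\tau_k)_{k\in\Z^n}$ whose invariant events have
probability $0$ or $1$. Set
$$\alpha_0=\int_\Omega\gamma_0\,dP,\qquad
\F_0(v)=\F(v)+\frac{\alpha_0}{p}\int_Dv_-^p\,dx .$$
Both $\F$ and $\F_0$ are continuous, strictly convex and coercive on $\W$. So they
are weakly lower semicontinuous, and each has exactly one minimizer on every
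nonempty closed convex set.

The result to be proved is Theorem 1.1 of \cite{T}, with the constant made
explicit.

\head{Theorem 1.1.}\textit{Let $1<p\le n$. Almost surely, $u^\eps$ converges
weakly in $\W$, as $\eps\to0$, to the minimizer $u_0$ of $\F_0$ over $\W$.}

\medskip
We also recover the statement of \cite{T} on oscillating obstacles. For a
measurable function $\psi$ on $D$, let $\psi^\eps=\psi$ in $D\setminus T_\eps$ and
$\psi^\eps=0$ in $T_\eps$. Write
$K(\psi)=\{v\in\W: v\ge\psi\ \text{a.e. in}\ D\}$.

\head{Corollary 1.2.}\textit{Suppose that $K(\psi)\neq\emptyset$. Almost surely,
the minimizer $h^\eps$ of $\F$ over $K(\psi^\eps)$ converges weakly in $\W$ to the
minimizer of $\F_0$ over $K(\psi)$.}

\medskip
In \cite{T} the weak convergence of $h^\eps$ is a hypothesis. As the proof will
show, that hypothesis implies $K(\psi)\ne\emptyset$.

Our argument needs neither a corrector equation nor a joining lemma. It treats
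$p<n$ and $p=n$ together, and $\eps$ is its only small parameter. Apart from basic
facts on Sobolev spaces, it uses only the pointwise ergodic theorem.

Several ingredients are borrowed. The scheme of matching upper and lower bounds is
that of $\Gamma$-convergence. We separate the energy near the holes from the rest
as in \cite{AB}, and we average the capacities as in \cite[Section 4]{F}. The
radial profiles are the analogues of those in \cite{CiM}. Integration along rays
is the classical way to prove Poincar\'e inequalities in perforated domains; see
\cite{RT}, \cite{A} and \cite[Appendix A]{J}. The simplification comes from two
observations. First, if the rays are cut at an intermediate radius, this classical
estimate gives the sharp constant and also locates the energy on a set of
vanishing measure. This replaces the joining lemma. Second, if a test function is
corrected by a maximum rather than a product, no cross terms appear. We do use the
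round shape of the holes and the form of the integrand, so we make no claim about
the more general settings of \cite{AB,F,SZZ,DFZ}.

\section{Proof of the Main Theorem}

The following two lemmas hold for every $\omega$ in a single event of probability
one, which is given by Proposition A below. We fix such an $\omega$.

\head{Key Lemma I.}\textit{For every $\phi\in C_c^\infty(D)$ there are functions
$\phi^\eps\in K_\eps$, defined for small $\eps$, such that
$\phi^\eps\rightharpoonup\phi$ in $\W$ and
$$\limsup_{\eps\to0}\F(\phi^\eps)\le\F_0(\phi).$$}

\head{Key Lemma II.}\textit{If $v^\eps\in K_\eps$ and $v^\eps\rightharpoonup v$ in
$\W$ along a sequence $\eps\to0$, then along this sequence
$$\liminf_{\eps\to0}\F(v^\eps)\ge\F_0(v).$$}

\head{Proof of Theorem 1.1:}Since $\F(u^\eps)\le\F(0)=0$, the family $u^\eps$ is
bounded in $\W$. Let $u$ be its weak limit along some sequence $\eps\to0$. For
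$\phi\in C_c^\infty(D)$, the two lemmas give
$$\F_0(u)\le\liminf\F(u^\eps)\le\limsup\F(\phi^\eps)\le\F_0(\phi).$$
By density, $u$ minimizes $\F_0$ over $\W$. Thus $u_0$ is the only weak limit
point, and $u^\eps\rightharpoonup u_0$. \hfill$\Box$

\head{Proof of Corollary 1.2:}Let $h$ be a weak limit of $h^\eps$ along a sequence
$\eps\to0$. We have $|T_\eps\cap D|\to0$ by \eqref{E} below. Along a subsequence,
therefore, $h^\eps\to h$ and ${\bf 1}_{T_\eps}\to0$ a.e.\ in $D$, so that
$h\in K(\psi)$.

Now take any $v\in K(\psi)$. Then $v_+\in K(\psi^\eps)$, so $h^\eps$ exists and is
bounded in $\W$. It remains to show that $\F_0(h)\le\F_0(v)$ for every weak limit
point $h$. For $\phi\in C_c^\infty(D)$ we have
$\max\{v,\phi^\eps\}\in K(\psi^\eps)$, and hence
$$\F(h^\eps)\le\F(\max\{v,\phi^\eps\})
=\F(\phi^\eps)+\F(v)-\F(\min\{v,\phi^\eps\}).$$
The functions $\min\{v,\phi^\eps\}$ are bounded in $\W$ and converge to
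$\min\{v,\phi\}$ in $L^p$, so they converge weakly in $\W$. Since
$h^\eps\in K_\eps$, the two lemmas and the lower semicontinuity of $\F$ yield
$$\F_0(h)\le\F_0(\phi)+\F(v)-\F(\min\{v,\phi\}).$$
Let $\phi\to v$ in $\W$. Then $\min\{v,\phi\}\rightharpoonup v$, and lower
semicontinuity gives $\F_0(h)\le\F_0(v)$. \hfill$\Box$

\section{Proof of Key Lemma I}

There are three steps, of which the first two also serve for Key Lemma II.

\smallskip
{\bf Step 1:} Spread the capacity of each hole over a ball of radius $\eps/2$, and
average.

{\bf Step 2:} Choose a radius $r$ with $a_k\ll r\ll\eps$.

{\bf Step 3:} Raise $\phi$ inside the balls of radius $r$.

\subsection{The constant $\alpha_0$}

The balls $B_{\eps/2}(\eps k)$ are disjoint, so the function
$$\mu_\eps=\sum_{k\in\Z^n}\frac{\gamma_k\eps^n}{|B_{\eps/2}|}\,
{\bf 1}_{B_{\eps/2}(\eps k)}$$
satisfies $0\le\mu_\eps\le\Lambda/|B_{1/2}|$.

\head{Proposition A.}\textit{For almost every $\omega$ the following holds:
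whenever $g_\eps\to g$ in $L^1(\R^n)$ along a sequence $\eps\to0$,
$$\int_{\R^n}\mu_\eps g_\eps\,dx\to\alpha_0\int_{\R^n}g\,dx.$$}

\head{Proof:}We use the multiparameter ergodic theorem of Dunford and Zygmund
\cite[\S6.1]{K}. For a bounded stationary ergodic family $(\gamma_k)$ with mean
$\alpha_0$, it states that almost surely
$$\frac1{N_1\cdots N_n}\sum_{0\le k_i<N_i}\gamma_k\to\alpha_0
\qquad\text{as }\min_iN_i\to\infty.$$
Fix $\omega$ for which this holds in each of the $2^n$ orthants. Let $Q$ be any
closed box with sides parallel to the axes and a vertex at the origin. Only
$O(\eps^{1-n})$ of the balls meet $\partial Q$, so
$$\int_Q\mu_\eps\,dx=\eps^n\sum_{\eps k\in Q}\gamma_k+O(\eps)\to\alpha_0|Q|.$$
The indicator functions of these boxes span a dense subspace of $L^1(\R^n)$. Since
$\mu_\eps$ is uniformly bounded, the claim follows. \hfill$\Box$

\subsection{An intermediate radius}

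Define $r=r(\eps)$ by
$$\capp(B_r)=\eps^{n-1}.$$
Explicitly, $r=c\,\eps^{(n-1)/(n-p)}$ if $p<n$ and $r=e^{-c/\eps}$ if $p=n$, with
$c=c(n,p)>0$. In both cases $r/\eps\to0$. For $\gamma_k>0$ we have
\begin{equation}\label{ratio}
\frac{G(r)}{G(a_k)}=(\gamma_k\eps)^{\frac1{p-1}}\le(\Lambda\eps)^{\frac1{p-1}} .
\end{equation}
From now on $\eps$ is so small that $\Lambda\eps<1$ and $r<\eps/2<1$. Since $G$ is
decreasing, \eqref{ratio} gives $a_k<r$. Thus
\begin{equation}\label{E}
T_\eps\subset E_\eps:=\bigcup_{k\in\Z^n}B_r(\eps k),\qquad
|E_\eps\cap D|\le C(r/\eps)^n\to0 .
\end{equation}

\subsection{The functions $\phi^\eps$}

For each $k$ with $\gamma_k>0$, define $z_k$ on $\overline{B_r(\eps k)}$ by
$z_k=0$ in the hole and
$$z_k(x)=\frac{G(a_k)-G(|x-\eps k|)}{G(a_k)-G(r)}
\qquad\text{for } a_k\le|x-\eps k|\le r.$$
This function is Lipschitz and nonnegative, and it equals $1$ on
$\partial B_r(\eps k)$. From the identity $|G'(t)|^p\sigma t^{n-1}=-G'(t)$ and
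\eqref{ratio},
\begin{equation}\label{z}
\int_{B_r(\eps k)}|\nabla z_k|^p\,dx=\big(G(a_k)-G(r)\big)^{1-p}
=(1+o(1))\,\gamma_k\eps^n,
\end{equation}
uniformly in $k$. Let $m_k=\sup_{B_r(\eps k)}\phi_-$, and put
$$\phi^\eps=\begin{cases}
\max\{\phi,\,-m_kz_k\}&\text{in } B_r(\eps k),\ \text{if }\gamma_k>0,\\
\phi&\text{elsewhere.}
\end{cases}$$
On $\partial B_r(\eps k)$ we have $-m_kz_k=-m_k\le\phi$, so the pieces match and
$\phi^\eps$ is Lipschitz. Since $\phi\le\phi^\eps\le\phi_+$, its support lies in
that of $\phi$. In the holes it equals $\phi_+$. Hence $\phi^\eps\in K_\eps$. Also
$|\phi^\eps-\phi|\le|\phi|\,{\bf 1}_{E_\eps}$, so $\phi^\eps\to\phi$ in $L^p$ by
\eqref{E}.

At almost every point, the gradient of the maximum of two functions is the
gradient of one of them. Therefore \eqref{z} gives
$$\int_D|\nabla\phi^\eps|^p\,dx\le\int_D|\nabla\phi|^p\,dx
+(1+o(1))\sum_k\gamma_k\eps^nm_k^p .$$
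The functions $g_\eps(x)=\sup_{B_\eps(x)}\phi_-^p$ converge to $\phi_-^p$ in
$L^1(\R^n)$, and $g_\eps\ge m_k^p$ in $B_{\eps/2}(\eps k)$. By Proposition A,
$$\sum_k\gamma_k\eps^nm_k^p\le\int_{\R^n}\mu_\eps g_\eps\,dx
\to\alpha_0\int_D\phi_-^p\,dx .$$
It follows that $\phi^\eps$ is bounded in $\W$, that it converges weakly to
$\phi$, and that $\limsup\F(\phi^\eps)\le\F_0(\phi)$. \hfill$\Box$

\section{Proof of Key Lemma II}

The extra term in $\F_0$ is produced inside $E_\eps$, as the following
deterministic inequality shows.

\head{Proposition B.}\textit{Every $v\in K_\eps$ satisfies
$$\Big(\int_D\mu_\eps v_-^p\,dx\Big)^{1/p}\le
\|\nabla v\|_{L^p(E_\eps)}+(\Lambda\eps)^{1/p}\|\nabla v\|_{L^p(D)} .$$}

\head{Proof:}Fix $k$ with $\gamma_k>0$ and use polar coordinates
$x=\eps k+t\theta$. Recall that $v\in W^{1,p}(\R^n)$. For a suitable
representative and almost every $\theta\in S^{n-1}$, the function
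$t\mapsto v(\eps k+t\theta)$ is locally absolutely continuous on $(0,\infty)$, has
derivative $\nabla v\cdot\theta$, and is nonnegative for $t\le a_k$. Hence, a.e.\
in $B_{\eps/2}(\eps k)$,
$$v_-\le I+J,\qquad
I=\int_{a_k}^r|\nabla v(\eps k+t\theta)|\,dt,\quad
J=\int_r^{\eps/2}|\nabla v(\eps k+t\theta)|\,dt .$$
For $0<a<b<1$, H\"older's inequality on a ray reads
$$\Big(\int_a^b|\nabla v|\,dt\Big)^p\le
G(a)^{p-1}\int_a^b|\nabla v|^p\,\sigma t^{n-1}\,dt .$$
Averaging over $\theta$, we get
\begin{equation}\label{ray}
\capp(B_a)\,\frac1\sigma\int_{S^{n-1}}\Big(\int_a^b|\nabla v|\,dt\Big)^pd\theta
\le\int_{B_b(\eps k)}|\nabla v|^p\,dx .
\end{equation}
The functions $I$ and $J$ depend only on $\theta$. On $B_{\eps/2}(\eps k)$ the
weight $\mu_\eps$ is constant, with total mass
$$\gamma_k\eps^n=\capp(B_{a_k})\le\Lambda\eps\,\capp(B_r).$$
So \eqref{ray}, with $(a,b)=(a_k,r)$ and then $(a,b)=(r,\eps/2)$, gives
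\begin{align*}
\int_{B_{\eps/2}(\eps k)}\mu_\eps I^p\,dx&\le\int_{B_r(\eps k)}|\nabla v|^p\,dx,\\
\int_{B_{\eps/2}(\eps k)}\mu_\eps J^p\,dx&\le
\Lambda\eps\int_{B_{\eps/2}(\eps k)}|\nabla v|^p\,dx .
\end{align*}
As $k$ varies, $I$ and $J$ are defined a.e.\ on $\{\mu_\eps>0\}$. Sum each
inequality over $k$ and apply Minkowski's inequality in $L^p(\mu_\eps\,dx)$.
\hfill$\Box$

\head{Proof of Key Lemma II:}The gradients $\nabla v^\eps$ are bounded in $L^p$,
and $(v^\eps_-)^p\to v_-^p$ in $L^1$ by Rellich's theorem. Propositions A and B
therefore give
$$\liminf_{\eps\to0}\int_{D\cap E_\eps}|\nabla v^\eps|^p\,dx
\ge\alpha_0\int_Dv_-^p\,dx.\eqno(*)$$
Let $p'=p/(p-1)$. For every $\xi\in L^{p'}(D;\R^n)$, \eqref{E} implies
$$\Big|\int_{D\cap E_\eps}\xi\cdot\nabla v^\eps\,dx\Big|
\le C\|\xi\|_{L^{p'}(D\cap E_\eps)}\to0 .$$
Hence ${\bf 1}_{D\setminus E_\eps}\nabla v^\eps\rightharpoonup\nabla v$ in $L^p$.
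By weak lower semicontinuity of the norm,
$$\liminf_{\eps\to0}\int_{D\setminus E_\eps}|\nabla v^\eps|^p\,dx
\ge\int_D|\nabla v|^p\,dx.\eqno(**)$$
Adding $(*)$ and $(**)$, and using $\int_Dfv^\eps\,dx\to\int_Dfv\,dx$, we obtain
$\liminf\F(v^\eps)\ge\F_0(v)$. \hfill$\Box$

\end{document}
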